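\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{hur}{Relative Hurewicz Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Coin}{Coin}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\MC}{MC}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[The Wecken property for $(n,1)$-valued pairs]{A short proof of the Wecken property \\ for $(n,1)$-valued pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Wecken theorem of Dekimpe and De Weerdt for coincidences of an $n$-valued map $f$ and a single-valued map $g$ between closed orientable triangulable manifolds of equal dimension at least $3$. All coincidence points are placed in one cell, over which $f$ is made constant, and the relative Hurewicz theorem then reduces all coincidence classes at once. Only $g$ is deformed, and the triangulability assumption can be dropped.
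\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be closed connected oriented manifolds of the same dimension, $f:X\multimap Y$ an $n$-valued map and $g:X\to Y$ a single-valued map. The coincidence problem asks how small the set
\[
\Coin(f,g)=\{x\in X\mid g(x)\in f(x)\}
\]
can be made by homotopies, that is, it asks for the number
\[
\MC[f,g]=\min\{\#\Coin(f',g')\mid f'\simeq f,\ g'\simeq g\}.
\]
Dekimpe and De Weerdt \cite{DD} divided $\Coin(f,g)$ into classes, gave each class an index, and defined the Nielsen number $N(f,g)$ by counting the classes whose index is non-zero. Their main theorem \cite[Section 3.2]{DD} says that $N(f,g)$ is a sharp lower bound. We prove it in the following form.

\begin{thm}[Wecken property]\label{thm:main}
Suppose $X$ and $Y$ are triangulable and have dimension $m\geq 3$. For every $n$-valued map $f:X\multimap Y$ and every map $g:X\to Y$, there is a map $g'\simeq g$ with $\#\Coin(f,g')=N(f,g)$. Moreover, $N(f,g)=\MC[f,g]$.
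\end{thm}

The statement in \cite{DD} allows $f$ to be deformed too. We first recall the two lines of work on which our proof draws.

\subsection{Merging points along arcs}

Theorems of this kind go back to Wecken \cite{wecken} for fixed points. Schirmer obtained them for single-valued coincidences \cite{schirmer55} and for fixed points of $n$-valued maps \cite{schirmer85}, and Jezierski \cite{jezierski} extended single-valued coincidence theory to topological manifolds. For pairs in which both maps are multivalued, Graff, Staecker and \.Zeromski \cite{GSZ} count intersections of graphs and obtain a sharp bound on the circle.

The proof in \cite{DD} follows Schirmer's method. After an approximation with finitely many coincidences, points of the same class are merged two at a time. For each pair, one factor of $f$ is brought close to $g$ along an arc, without meeting the other factors and without creating coincidences. This takes repeated use of the Coincidence Lemma of \cite{schirmer85}, an $n$-valued version of Jiang's special homotopy extension property \cite{jiang}, and several metric estimates. The merging itself is then quoted from \cite{schirmer55}.

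\subsection{Obstruction theory}

A second approach studies the relative homotopy groups of a manifold modulo the complement of a point. Fadell \cite{fadell} used it to remove coincidences when the target is simply connected, and Fadell and Husseini \cite{FH} used it for fixed points on manifolds with arbitrary fundamental group. The computation of these groups by the Hurewicz theorem in the universal cover belongs to this tradition. The use of degrees in covering spaces to count roots goes back to Hopf (see \cite{BS}), and Frolkina \cite{frolkina} uses obstructions in a covering space to remove all inessential preimage classes together.

We also borrow the local triviality argument of Fadell and Neuwirth \cite{FN}, and Brooks' idea \cite{brooks}, used in \cite{DD} as well, of changing a coincidence problem by a family of homeomorphisms of the target.

\subsection{The argument for $(n,1)$-valued pairs}

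Our contribution is to arrange these classical ideas so that the whole problem takes place on a single cell. Over a cell, a family of homeomorphisms of $Y$ makes all $n$ factors of $f$ constant simultaneously. There is then no need to keep the factors apart, and what remains is a root problem for a discrete subset of the universal cover of $Y$. The relative Hurewicz theorem solves that problem with one root for each non-zero degree. If the cell is chosen properly, these degrees are, up to sign, the indices of the coincidence classes.

The same lemma on cells also makes the coincidence set finite. We therefore need no approximation theorem, no metric estimates and no obstruction cochains. We use the standard properties of the single-valued index and textbook algebraic topology, but no result of \cite{DD} and no earlier Wecken theorem, not even for $n=1$.

\subsection{Overview of the paper}

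Section \ref{sec:def} recalls the definitions of \cite{DD} and checks that $N(f,g)$ is a homotopy-invariant lower bound. Theorem \ref{thm:main} is proved in section \ref{sec:wecken}. In section \ref{sec:top}, which is not needed for that proof, we remove the triangulability assumption. The averaging formulas of \cite{DD} are not discussed here.

\section{Definitions}\label{sec:def}

Throughout, $X$ and $Y$ are closed connected oriented manifolds of dimension $m\geq 3$. We write $p:\tilde X\to X$ and $q:\tilde Y\to Y$ for the universal coverings, and $\Pi$ and $\Delta$ for their covering groups. All covering spaces carry the lifted orientation.

Let $F_n(Y)$ be the space of $n$-tuples of distinct points of $Y$. An $n$-valued map is a continuous map $f:X\to D_n(Y)=F_n(Y)/\Sigma_n$. Since $F_n(Y)\to D_n(Y)$ is a covering, $fp$ \emph{splits}: we have $fp=\{f_1,\ldots,f_n\}$ for a map $(f_1,\ldots,f_n):\tilde X\to F_n(Y)$.

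\subsection{Coincidence classes}\label{subsec:classes}

A \emph{lift factor} of $f$ is a lift $b:\tilde X\to\tilde Y$ of one of the maps $f_i$. For each $\tilde x\in\tilde X$, the assignment $b\mapsto b(\tilde x)$ is a bijection from the set of lift factors onto $q^{-1}(fp(\tilde x))$. So if $\tilde g:\tilde X\to\tilde Y$ is a lift of $g$, then
\begin{equation}\label{eq:partition}
p^{-1}\Coin(f,g)=\bigsqcup_b\Coin(b,\tilde g).
\end{equation}

\begin{df}
The \emph{coincidence classes} of $(f,g)$ are the sets $p\Coin(b,\tilde g)$, where $b$ is a lift factor of $f$.
\end{df}

Another choice of $\tilde g$ only relabels these sets. For $\gamma\in\Pi$, let $\delta\in\Delta$ satisfy $\tilde g\gamma=\delta\tilde g$. Then $\delta b\gamma^{-1}$ is a lift factor and $\gamma\Coin(b,\tilde g)=\Coin(\delta b\gamma^{-1},\tilde g)$. Thus $\Pi$ permutes the sets in \eqref{eq:partition}, and two classes that meet are equal.

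Suppose $b$ lifts $f_i$ and $b(\tilde x)=\tilde g(\tilde x)$. Near $\tilde x$, the map $gp$ differs from $f_j$ for all $j\neq i$, and $gp=f_i$ implies $\tilde g=b$ because $q$ is locally injective. Hence every class is open in $\Coin(f,g)$. The latter set is compact, as its preimage $\bigcup_i\Coin(f_i,gp)$ is closed. So the non-empty classes form a finite partition of $\Coin(f,g)$ into compact sets.

\subsection{The coincidence index}

Let $a,a':U\to W$ be maps between oriented $m$-manifolds, with compact coincidence set $K$. Their index $\ind_1(a,a',U)\in\ZZ$ is obtained by pulling back the Thom class of the diagonal of $W\times W$ and evaluating it on the orientation class in $H_m(U,U\setminus K)$. It has the following standard properties (see \cite{goncalves} or \cite[Chapter 7]{vick}).
\begin{itemize}
\item[(I1)] It is the sum of the indices on any finitely many disjoint open subsets of $U$ that cover $K$. In particular, it vanishes if $K=\varnothing$.
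\item[(I2)] It is constant along a homotopy whose coincidence set in $U\times I$ is compact.
\item[(I3)] The index $\ind_1(a,a',x)$ at an isolated coincidence point is preserved by orientation-preserving local homeomorphisms of the source and of the target.
\item[(I4)] For a constant $z\in W$, an $m$-cell $D$ and a map $u:(D,\partial D)\to(W,W\setminus\{z\})$, we have $\ind_1(z,u,\mathring D)=\pm\deg(u,z)$.
\end{itemize}
Here a \emph{$k$-cell} is a homeomorphic copy of $I^k=[0,1]^k$, and $\deg(u,z)$ is the image of the orientation class $[D]$ in $H_m(W,W\setminus\{z\})\cong\ZZ$.

Let $S$ be the kernel of the morphism $\Pi\to\Sigma_n$ that records how $\Pi$ permutes $f_1,\ldots,f_n$. It depends only on the homotopy class of $f$. On the finite covering $\hat p:S\backslash\tilde X\to X$ we have a splitting $f\hat p=\{\hat f_1,\ldots,\hat f_n\}$.

\begin{df}
The \emph{index} of a coincidence class $C$ is
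\begin{equation}\label{eq:index}
\ind(f,g,C)=\frac{1}{[\Pi:S]}\sum_{i=1}^n\ind_1(\hat f_i,g\hat p,\hat p^{-1}(U)),
\end{equation}
where $U\subseteq X$ is any open set with $U\cap\Coin(f,g)=C$.
\end{df}

By (I1), the choice of $U$ does not matter. Suppose that $C=p\Coin(b,\tilde g)$ is finite, and pick a point $\tilde x\in\Coin(b,\tilde g)$ above each $x\in C$. Each of the $[\Pi:S]$ points of $\hat p^{-1}(x)$ is a coincidence point of exactly one pair $(\hat f_i,g\hat p)$, and by (I3) its index is $\ind_1(b,\tilde g,\tilde x)$. Therefore
\begin{equation}\label{eq:local}
\ind(f,g,C)=\sum_{x\in C}\ind_1(b,\tilde g,\tilde x).
\end{equation}

\subsection{The Nielsen number}

The number of classes with non-zero index is the \emph{Nielsen number} $N(f,g)$. For completeness, we include the usual proof of its basic property.

\begin{lem}\label{lem:lower}
$N(f,g)$ is a homotopy invariant, and $N(f,g)\leq\MC[f,g]$.
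\end{lem}

\begin{proof}
Let $(F,G)=\{(f_t,g_t)\mid t\in I\}$ be a pair of homotopies. Section \ref{subsec:classes} applies equally to $(F,G)$, and the lift factors of $f_t$ are the restrictions of those of $F$. So the classes of $(f_t,g_t)$ are the slices $C_t$ of the classes $C$ of $(F,G)$.

Fix $C$ and $t$, and take an open set $U\supseteq C_t$ with $\bar U\cap\Coin(f_t,g_t)=C_t$. The compact sets
\[
C\setminus(U\times I)\qquad\text{and}\qquad(\Coin(F,G)\setminus C)\cap(\bar U\times I)
\]
miss $X\times\{t\}$. Hence they miss $X\times J$ for some closed interval $J$ that is a neighbourhood of $t$ in $I$. Then $\Coin(F,G)\cap(U\times J)=C\cap(X\times J)$ is compact. Applying (I2) to each term of \eqref{eq:index}, we see that $\ind(f_s,g_s,C_s)$ is constant for $s\in J$. Being locally constant, it is constant on $I$.

This proves the invariance. The inequality follows because classes with non-zero index are non-empty and disjoint.
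\end{proof}

\section{The Wecken property}\label{sec:wecken}

The main step is Lemma \ref{lem:main}, which reduces the coincidences on one cell. We will apply it first to the simplices of $X$, and then to a cell containing all coincidence points.

\subsection{Moving finite sets}

The following lemma will be used both in $X$ and in $Y$. It is a form of the argument of Fadell and Neuwirth \cite{FN}.

\begin{lem}\label{lem:move}
Let $M$ be a closed connected $m$-manifold with universal cover $\tilde M$, and let $a=(a_1,\ldots,a_r):I^k\to F_r(M)$ be a map. There are homeomorphisms $h_x$ of $\tilde M$, for $x\in I^k$, such that
\begin{itemize}
\item[\rm(i)] $h_0=\id$, and $h_x(y)$ and $h_x^{-1}(y)$ are continuous in $(x,y)$;
\item[\rm(ii)] each $h_x$ covers a homeomorphism of $M$;
\item[\rm(iii)] $h_x(\tilde a(0))=\tilde a(x)$ whenever $\tilde a:I^k\to\tilde M$ lifts one of the maps $a_j$.
\end{itemize}
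\end{lem}

\begin{proof}
Let $\mathcal H$ be the topological group of homeomorphisms of $M$, with the compact-open topology, and define $e:\mathcal H\to F_r(M)$ by $e(\varphi)=\varphi(a(0))$.

For $v\in\RR^m$ with $|v|<1$, the map $y\mapsto y+\max\{0,1-|y|\}v$ is the identity plus a contraction. So it is a homeomorphism of $\RR^m$; it is supported in the unit ball and sends $0$ to $v$. Using these maps in disjoint charts around the points of any $c\in F_r(M)$, we get a neighbourhood $O$ of $c$ and a continuous map $s:O\to\mathcal H$ with $s(c')(c)=c'$. Then
\[
e^{-1}(O)\to O\times e^{-1}(c):\varphi\mapsto\bigl(e(\varphi),\,s(e(\varphi))^{-1}\varphi\bigr)
\]
is a homeomorphism, so $e$ is a fibre bundle. By the homotopy lifting property, $a$ lifts to a map $x\mapsto\varphi_x\in\mathcal H$ with $\varphi_0=\id$.

Lift the families $\varphi_x$ and $\varphi_x^{-1}$ to maps $I^k\times\tilde M\to\tilde M$ that are the identity for $x=0$, and call the first one $h_x$. By uniqueness of lifts, the two families are inverse to each other and (iii) holds.
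\end{proof}

\begin{lem}\label{lem:cell}
Let $A\subseteq\tilde X$ be a finite set on which $p$ is injective. Then $A$ lies in the interior of an $m$-cell $D\subseteq\tilde X$ on which $p$ is injective.
\end{lem}

\begin{proof}
Take a small $m$-cell $E\subseteq\tilde X$ on which $p$ is injective. Move the points of $A$ into $\mathring E$ one after another, each along a path avoiding the $\Pi$-orbits of the current positions of the others. This is possible because these orbits form a closed discrete set, whose complement is dense and path connected. The motion projects to a path in $F_{\#A}(X)$, so Lemma \ref{lem:move} gives a homeomorphism $h_1$ of $\tilde X$ with $h_1(A)\subseteq\mathring E$. By (ii), $p$ is injective on $D=h_1^{-1}(E)$.
\end{proof}

\subsection{Roots on a cell}

We use the following classical result.

\begin{hur}[{\cite[Theorem 7.5.4]{spanier}}]
Let $V\subseteq W$ be simply connected spaces and $m\geq2$. If $H_k(W,V)=0$ for all $k<m$, then $\pi_k(W,V)=0$ for $1\leq k<m$, and the Hurewicz map $\pi_m(W,V)\to H_m(W,V)$ is an isomorphism.
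\end{hur}

\begin{lem}\label{lem:roots}
Let $Z\subseteq\tilde Y$ be the preimage of a finite subset of $Y$, and let $D$ be a $k$-cell with $k\leq m$. Every map $u:(D,\partial D)\to(\tilde Y,\tilde Y\setminus Z)$ is homotopic relative to $\partial D$ to a map $v$ for which $v^{-1}(Z)$ is finite and
\[
\#v^{-1}(Z)=\begin{cases}
0&\text{if }k<m,\\
\#\{z\in Z\mid\deg(u,z)\neq0\}&\text{if }k=m.
\end{cases}
\]
\end{lem}

\begin{proof}
The space $V=\tilde Y\setminus Z$ is path connected. It is also simply connected: a null-homotopy in $\tilde Y$ meets only finitely many points of $Z$, and by van Kampen's theorem, filling in a puncture does not change the fundamental group when $m\geq3$.

Choose disjoint closed coordinate balls $B_z$ centred at the points $z\in Z$. By excision, $H_*(\tilde Y,V)=\bigoplus_zH_*(B_z,B_z\setminus\{z\})$. This vanishes in degrees below $m$, so the Hurewicz theorem gives $\pi_k(\tilde Y,V)=0$ for $1\leq k<m$. The case $k<m$ follows (for $k=0$, use a path to $V$). In degree $m$ we get
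\begin{equation}\label{eq:hurewicz}
\pi_m(\tilde Y,V)\cong H_m(\tilde Y,V)\cong\bigoplus_{z\in Z}\ZZ.
\end{equation}

Now let $k=m$. The coordinates of $u_*[D]$ in \eqref{eq:hurewicz} are the numbers $d_z=\deg(u,z)$, so only finitely many of them are non-zero. For each $z$ with $d_z\neq0$, the cone on a map $\partial D\to\partial B_z$ of degree $d_z$ is a map $w_z:D\to B_z$ that sends exactly one point into $Z$. Its class has coordinate $d_z$ at $z$ and $0$ elsewhere.

Give the maps $w_z$ a common base point, using paths in $V$, and let $w$ be their sum in the sense of relative homotopy groups (a constant map into $V$ if all $d_z$ vanish). The change of base point adds only values in $V$, and the sum places the maps side by side. Hence $w^{-1}(Z)$ has one point for each non-zero $d_z$. Also $w_*[D]=u_*[D]$, so by \eqref{eq:hurewicz} there is a homotopy $\Phi:D\times I\to\tilde Y$ from $u$ to $w$ with $\Phi(\partial D\times I)\subseteq V$.

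Finally, choose a homeomorphism $\theta:D\to(D\times\{1\})\cup(\partial D\times I)$ with $\theta(x)=(x,0)$ for $x\in\partial D$, and put $v=\Phi\theta$. Then $\#v^{-1}(Z)=\#w^{-1}(Z)$. Since $D\times I$ is a cube, $\theta$ is linearly homotopic to $x\mapsto(x,0)$, so $v\simeq u$ relative to $\partial D$.
\end{proof}

\subsection{Main lemma}

We now transfer this to the pair $(f,g)$.

\begin{lem}\label{lem:main}
Let $D\subseteq\tilde X$ be a $k$-cell on which $p$ is injective, and suppose that $p(\partial D)\cap\Coin(f,g)=\varnothing$. Then $g|_{p(D)}$ is homotopic relative to $p(\partial D)$ to a map having finitely many coincidences with $f$. If $k<m$, it has none. If $k=m$, it has as many as there are lift factors $b$ with $\ind_1(b,\tilde g,\mathring D)\neq0$.
\end{lem}

\begin{proof}
Identify $D$ with $I^k$, and apply Lemma \ref{lem:move} to $(f_1,\ldots,f_n):D\to F_n(Y)$. This gives homeomorphisms $h_x$ of $\tilde Y$ with $h_x(b(0))=b(x)$ for all $x\in D$ and all lift factors $b$. Put $Z=q^{-1}(fp(0))$, the set of all points $b(0)$. Then
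\begin{equation}\label{eq:straight}
qh_x(y)\in fp(x)\quad\Longleftrightarrow\quad y\in Z.
\end{equation}
In particular, the map $u(x)=h_x^{-1}\tilde g(x)$ sends $\partial D$ into $\tilde Y\setminus Z$. Let $u_t$ be the homotopy from $u$ to $v$ given by Lemma \ref{lem:roots}, and define
\[
g_t(p(x))=qh_x(u_t(x))\qquad(x\in D).
\]
This is a homotopy of $g|_{p(D)}$ relative to $p(\partial D)$. By \eqref{eq:straight}, the coincidence set of $f$ and $g_1$ is $p(v^{-1}(Z))$.

It remains to identify the degrees when $k=m$. For a lift factor $b$, the pairs of maps
\[
x\mapsto h_{tx}^{-1}b(x),\qquad x\mapsto h_{tx}^{-1}\tilde g(x)\qquad(t\in I)
\]
all have the same compact coincidence set in $\mathring D$. They form a homotopy from $(b,\tilde g)$ to $(b(0),u)$. So (I2) and (I4) give $\ind_1(b,\tilde g,\mathring D)=\pm\deg(u,b(0))$, and $b\mapsto b(0)$ is a bijection onto $Z$.
\end{proof}

\subsection{Removing coincidences}

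\begin{lem}\label{lem:finite}
If $X$ is triangulable, then $g$ is homotopic to a map having finitely many coincidences with $f$.
\end{lem}

\begin{proof}
Each simplex of $X$ lifts to a cell in $\tilde X$. For $k=0,1,\ldots,m$ in turn, apply Lemma \ref{lem:main} to all $k$-simplices, and extend the resulting homotopy from the $k$-skeleton to $X$. For $k<m$ this leaves no coincidences on the $k$-skeleton, so the next step can be carried out. The last step leaves finitely many in each $m$-simplex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:lower} and \ref{lem:finite}, we may assume that $\Coin(f,g)$ is finite. For each non-empty class $C$, choose one lift factor $b_C$ with $C=p\Coin(b_C,\tilde g)$, and above each $x\in C$ choose one point $\tilde x\in\Coin(b_C,\tilde g)$. By Lemma \ref{lem:cell}, all the chosen points lie in the interior of an $m$-cell $D$ on which $p$ is injective.

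By this injectivity, the chosen points are the only points of $D$ above $\Coin(f,g)$. So $p(\partial D)$ contains no coincidences, and \eqref{eq:partition} shows that
\[
D\cap\Coin(b_C,\tilde g)=\{\tilde x\mid x\in C\},
\]
while the other lift factors have no coincidences with $\tilde g$ in $D$. From (I1) and \eqref{eq:local} we get
\[
\ind_1(b_C,\tilde g,\mathring D)=\ind(f,g,C).
\]
Thus exactly $N(f,g)$ lift factors have non-zero index on $\mathring D$.

Deform $g$ on $p(D)$ by Lemma \ref{lem:main}, and leave it unchanged outside $p(\mathring D)$, where there are no coincidences. The resulting map $g'$ satisfies $\#\Coin(f,g')=N(f,g)$. Together with Lemma \ref{lem:lower}, this gives $N(f,g)=\MC[f,g]$.
\end{proof}

\begin{rmk}
The inequality $m\geq3$ is needed at one point only, namely for the simple connectivity of $\tilde Y\setminus Z$ in Lemma \ref{lem:roots}.
\end{rmk}

\section{Topological manifolds}\label{sec:top}

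No triangulation of $Y$ has been used, and that of $X$ appears only in Lemma \ref{lem:finite}. To avoid it, we use Borsuk's homotopy extension theorem \cite[Chapter IV]{hu}: for a map from a metrisable space to an ANR, such as $Y$, every homotopy of its restriction to a closed subset extends to a homotopy of the map.

\begin{thm}
Theorem \ref{thm:main} holds for all closed connected oriented topological manifolds $X$ and $Y$ of equal dimension $m\geq3$.
\end{thm}

\begin{proof}
We only have to make the coincidence set finite. Take charts $e_1,\ldots,e_r:\RR^m\to X$ such that the sets $e_j([-1,1]^m)$ cover $X$. By induction on $j$, we choose a cell $B_j=e_j([-\rho_j,\rho_j]^m)$ with $\rho_j\geq1$ and deform $g$ so that $B_1\cup\dots\cup B_j$ contains finitely many coincidence points.

Suppose this has been done for $K=B_1\cup\dots\cup B_{j-1}$, and choose $\rho_j$ so that $\partial B_j$ avoids the finitely many coincidence points in $K$. The compact sets $K\cap\partial B_j$ and $\Coin(f,g)\cap\partial B_j$ are then disjoint. Triangulate the sphere $\partial B_j$ so finely that no closed simplex meets both. The union $L$ of the closed simplices that meet $K$ contains no coincidence points.

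Apply Lemma \ref{lem:main} to the simplices of $\partial B_j$ not contained in $L$, in order of increasing dimension. After each dimension, use Borsuk's theorem to extend the homotopy to $X$, keeping it constant on $K\cup L$. This removes all coincidences from $\partial B_j$ without changing $g$ on $K$. Now apply Lemma \ref{lem:main} to a lift of $B_j$, leaving $g$ unchanged outside $B_j$. There remain finitely many coincidence points in $K\cup B_j$, which completes the induction.
\end{proof}

\end{document}
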